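\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{factdef}[thm]{Fact/Definition}
\newtheorem{revision}[thm]{Revision}
\newtheorem{setup}[thm]{Set Up}
\newtheorem{claim}[thm]{Claim}
\newtheorem{bonus}[thm]{Bonus}
\theoremstyle{remark}
\newtheorem{triviality}[thm]{Triviality}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\newcommand{\sF}{\mathscr F}
\newcommand{\sO}{\mathscr O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
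\newcommand{\cX}{\mathcal X}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title{Flattening without the flatifier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of McQuillan's functorial flattening theorem for a coherent sheaf on a proper formal Artin champ. The centre is found by a descending iteration. Starting from the unit ideal, one keeps only the sections which vanish at those points of the blow up where the sheaf is neither flat nor visibly improved. Each step commutes with smooth base change, and the iteration stops by Nakayama's lemma. The flatifier is neither compactified nor resolved, and there is no d\'evissage.
\end{abstract}

\maketitle

\section{Introduction}

The local mechanism of flattening goes back to Hironaka, \cite{Hi}. Through a point of the base there is, locally, a largest closed subspace over which the sheaf is flat. Blowing it up and dividing by torsion makes the fibres strictly smaller, and fibres cannot shrink for ever. The difficulty is that these subspaces do not glue, \cite[Example 2]{Hi}, while the global centres of Raynaud and Gruson, \cite{RG}, depend on choices.

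Two functorial solutions are known to us, and both begin by representing the flatifier, i.e.\ the functor of base changes which make the sheaf flat. McQuillan, \cite{McQ}, cuts out a closed subspace of it, compactifies this by an induction which itself uses flattening, and takes a Fitting ideal. Rydh, \cite{Ry}, has a shorter argument for algebraic, but not formal, champs. He resolves the flatifier stratum by stratum by way of its \'etale envelope, and uses the d\'evissage of \cite{RG} to see that the fibres shrink.

We ask instead what is needed of a centre $J$. If $\sum a_jm_j=0$ is a relation between sections of the sheaf with all $a_j\in J$, and $\gamma$ is an equation of the exceptional divisor, then $\sum (a_j/\gamma)m_j$ is torsion. Call a point of the blow up \emph{stuck} if the pull-back is not flat over it, and yet all these torsion elements vanish on its fibre. Any ideal without stuck points will serve. If $J$ has some, replace it by the smaller ideal $J^-$ of its elements which, as sections of $\sO(1)$, vanish at all of them. Our main point is that the chain
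\[
(1)\supseteq (1)^-\supseteq (1)^{--}\supseteq\cdots
\]
stops. For the module $k[x]/(x^n)$ on the line, for instance, it is $(1)\supset(x)\supset\dots\supset(x^n)$. This gives the main theorem of \cite{McQ}, whose hypothesis on the base is recalled in \S\ref{A:con} and is automatic for schemes.

\begin{thm}\label{main}
Let $S=\Spf A$ be an adic Noetherian formal scheme, universally consistent in a Japanese way. To every coherent sheaf $\sF$ on a proper formal Artin champ $\cX/S$ one can attach an ideal $\cI_S(\sF)$, contained in no minimal prime of $A$, so that for all smooth $T\to S$,
\begin{equation}\label{eq:bc}
\cI_S(\sF)|_T=\cI_T(\sF|_T).
\end{equation}
These ideals therefore glue when the base is a Noetherian formal champ $\cS$ satisfying the same hypothesis, and they have the following property. Let $\rho:\cS^\#\to\cS$ be the blow up in $\cI_\cS(\sF)$, let $\sF^\#$ be $\rho^*\sF$ modulo its torsion along the exceptional divisor, and put
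\begin{equation}\label{eq:seq}
(\cS_0,\sF_0)=(\cS,\sF),\qquad (\cS_{i+1},\sF_{i+1})=(\cS_i^\#,\sF_i^\#).
\end{equation}
Then for $n\gg0$ the restriction of $\sF_n$ is flat over $(\cS_n)_\red$. Equivalently, the flatifier of $\sF_n$ is a closed sub-champ of $\cS_n$ with the same reduction.
\end{thm}

Our ideal has all the properties asserted of the fitted flatifier in \cite[Theorem 1.2]{McQ}, but we do not claim that the two ideals coincide. Nor do we claim the functoriality for all flat maps which \cite{Ry} obtains in the algebraic case.

\begin{rmk}
What is new is the construction of \S\ref{S:centre}. The coefficient ideal of \S\ref{S:coeff} and the Noetherian argument which ends \S\ref{S:flat} follow Hironaka, as do \cite{McQ} and \cite{Ry}. Lemma \ref{model} is a variant of the local flattening of \cite{HLT}. The appendix proves three facts which are standard for schemes. The first is due to McQuillan, and the second uses Kiehl's diagonal trick, \cite{Ki}. No result of \cite{McQ}, \cite{Ry}, \cite{RG} or \cite{Hi} is assumed. Representability of the flatifier enters only to translate the conclusion into the last sentence of Theorem \ref{main}.
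\end{rmk}

\section{Flatness in general}

Besides elementary commutative algebra, we rely on the following.

\begin{revision}\label{rev}
\emph{Generic freeness}, \cite[Theorem 24.1]{Ma}. A finite module over a finitely generated algebra over a Noetherian domain $D$ becomes free over $D_a$ for some $a\ne0$.

\emph{The local criterion}, \cite[Theorem 22.3]{Ma}. Let $A\to B$ be a map of Noetherian rings, $M$ a finite $B$-module, and $\mathfrak a\subseteq A$ an ideal mapping into the Jacobson radical of $B$. Then $M$ is $A$-flat iff every $M/\mathfrak a^nM$ is $A/\mathfrak a^n$-flat, iff $M/\mathfrak aM$ is $A/\mathfrak a$-flat and $\Tor_1^A(M,A/\mathfrak a)=0$.

\emph{Finiteness}, \cite[Theorem 1.2]{Ol}. The global sections of a coherent sheaf on an Artin champ proper over a Noetherian ring form a finite module.
\end{revision}

\begin{setup}
An \emph{adic ring} is a Noetherian ring $A$ which is complete and separated for an ideal $I$, and its \emph{trace} is $V(I)$. Maps of adic rings are continuous, but need not send $I$ to an ideal of definition. Primes need not be open. An $A$-algebra is \emph{of finite type} if it is a quotient of a ring $A\{X\}$ of restricted power series in finitely many variables. It is \emph{smooth} if moreover it is smooth modulo every $I^n$, and then it is flat. We abbreviate ``universally consistent in a Japanese way'' to \emph{consistent}; this property passes to algebras of finite type. The blow up of $\Spf A$ in $J$ is covered by the formal spectra of the completions $A[J/\gamma]^\wedge$, $\gamma\in J$.

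Throughout, $B$ is of finite type over $A$, and $M$ is a finite $B$-module. For $A\to A'$ we put $B_{A'}=B\widehat\otimes_AA'$ and $M_{A'}=M\otimes_BB_{A'}$. A proper formal champ $\cX$ over $A$ is a compatible system of proper Artin champs over the $A/I^n$, and a \emph{chart} is a smooth surjection $\Spf B\to\cX$. We call $M$ \emph{proper} if it is the module of sections, on a chart, of a coherent sheaf on such an $\cX$.
\end{setup}

\begin{defn}\label{off}
A map $A\to A'$ is \emph{flat off} $\gamma\in A'$ if $B\to B_{A'}[1/\gamma]$ is flat for every $B$ of finite type over $A$.
\end{defn}

Such maps compose, on multiplying the $\gamma$'s, and are stable under base change of finite type. Smooth maps are flat off $1$. If $A_1$ is a finitely generated $A$-algebra with $A_1[1/\gamma]$ flat over $A$, then its completion $A'$ in any ideal containing $I$ is flat off $\gamma$, because $B_{A'}$ is a completion of the Noetherian ring $B\otimes_AA_1$.

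Pointwise flatness behaves badly under completed base change, as an example of Temkin shows for Berkovich spaces, \cite[Introduction]{Du}. Following Ducros, we build stability into the definition.

\begin{defn}
$M$ is \emph{stably flat} at $x\in\Spec B$ if, for every $A\to A'$, the module $M_{A'}$ is $A'$-flat at all primes above $x$. We write $\fZ(M)\subseteq\Spec A$ for the image of the set where $M$ is not stably flat.
\end{defn}

By the local criterion, $\fZ(M)$ is empty iff $M$ is $A$-flat. The following is proved in the appendix.

\begin{fact}\label{formal}
(1) If $A$ is consistent and reduced, then every smooth $A$-algebra and every $A[J/\gamma]^\wedge$ is reduced.

(2) The stably flat locus is open in $\Spec B$. Let $B\to B_1$ be smooth, $A\to A'$ flat off $\gamma$, and $x'\not\ni\gamma$ a prime of $(B_1)_{A'}$ above $x$. Then $M$ is stably flat at $x$ iff $(M\otimes_BB_1)_{A'}$ is stably flat, over $A'$, at $x'$.

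(3) If $\Spf B$ is a chart of a proper formal champ, then the image of $\Spec B\to\Spec A$ is closed. For any $A\to A'$, its pre-image is the image of $\Spec B_{A'}\to\Spec A'$.
\end{fact}

Any two charts are dominated by a third, so by (2) and faithful flatness none of the subsets or ideals constructed below depends on the chart.

\begin{cor}\label{Z}
Let $A$ be consistent and $M$ proper. Then $\fZ(M)$ is closed. If $A\to A'$ is flat off $\gamma$ then, off $\gamma=0$, $\fZ(M_{A'})$ is the pre-image of $\fZ(M)$.
\end{cor}

\begin{proof}
By (2) the complement of the stably flat locus is closed and compatible with smooth maps. By (1) so is its reduced structure. It is therefore a chart of a closed sub-champ of $\cX$, to which we apply (3), using (2) for the base change.
\end{proof}

\section{The coefficient ideal}\label{S:coeff}

\begin{defn}
For an ideal $J\subseteq A$ put $T_J=\ker(M\otimes_AJ\to M)$. An $A$-linear map $\mu:J\to N$ is \emph{blind} if $1\otimes\mu:M\otimes_AJ\to M\otimes_AN$ vanishes on $T_J$.
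\end{defn}

If $A\to A'$ is flat off $\gamma$, then the corresponding kernel for $M_{A'}$ satisfies
\begin{equation}\label{eq:T}
T_{JA'}[1/\gamma]=T_J\otimes_BB_{A'}[1/\gamma].
\end{equation}

\begin{triviality}\label{drop}
Let $A'=A[J/\gamma]^\wedge$, and let $A'\to k$ be a field valued point of its trace. If $J\to k:a\mapsto a/\gamma$ is not blind, then the $\gamma$-torsion of $M_{A'}$ has non-zero image in the fibre $M\otimes_Ak$.
\end{triviality}

\begin{proof}
If $\sum m_j\otimes a_j\in T_J$, then $\gamma$ kills $\sum(a_j/\gamma)m_j$.
\end{proof}

There is a situation in which both blindness and flatness can be computed.

\begin{defn}
Suppose the base is an $\fs$-adic ring $R$. We call $M$ \emph{presented} if we are given $e_i\in M$ which reduce to a basis of $M/\fs M$ over $R/\fs$. Let $L$ be the module of families $(a_i)$ in $R$ tending to $0$. By completeness $(a_i)\mapsto\sum a_ie_i$ gives an exact sequence
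\[
0\to K\to L\to M\to0 .
\]
The \emph{coefficient ideal} $P\subseteq\fs$ is generated by the coordinates of the elements of $K$. For an ideal $J$, we let $J^\flat$ be generated by the coordinates of the elements of $K\cap JL$. Thus $PJ\subseteq J^\flat\subseteq J$.
\end{defn}

By Artin--Rees, taking families which tend to $0$ is an exact functor of a finite $R$-module, so this functor is $L\otimes_R-$. Hence $L$ is flat, and $JL$ consists of the elements of $L$ with all coordinates in $J$. In particular $K\subseteq PL$, $P^\flat=P$, and $M/PM=L/PL$ is flat over $R/P$.

\begin{lem}\label{coeff}
Let $M$ be presented over $R$.
\begin{enumerate}
\item For any $R\to R'$, the $e_i$ present $M_{R'}$, with coefficient ideal $PR'$.
\item A prime $\fq\supseteq P$ lies in $\fZ(M)$ iff $P_\fq\neq0$.
\item If $PN=0$, then $\mu:J\to N$ is blind iff $\mu(J^\flat)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
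(1) Take an ideal of definition $\fs'\supseteq\fs R'$. Relations map to relations, so the new coefficient ideal contains $PR'$. Conversely the $e_i$ are a basis of $M_{R'}$ modulo $PR'+\fs'^n$ for every $n$, so it is contained in $\bigcap_n(PR'+\fs'^n)=PR'$.

(2) By (1), $M_{R'}/PM_{R'}$ is always flat over $R'/PR'$, so $P_\fq=0$ implies $\fq\notin\fZ(M)$. Conversely let $\fq\notin\fZ(M)$ and $O=R_\fq/\fq^nR_\fq$. Then $M\otimes O$ is $O$-flat, so the image $\bar K$ of $K\otimes O$ in $L\otimes O$ satisfies
\[
\bar K=\bar K\cap P(L\otimes O)=P\bar K.
\]
Taking coordinates gives $PO=P^2O$, so $PO=0$. As $n$ is arbitrary, $P_\fq=0$.

(3) The pre-image of $T_J$ under $JL=L\otimes J\twoheadrightarrow M\otimes J$ is $K\cap JL$, and $M\otimes N=L\otimes N$. The image there of $(a_i)\in K\cap JL$ has coordinates $\mu(a_i)$, so a blind $\mu$ kills $J^\flat$. The converse holds because $K\cap JL\subseteq J^\flat L$.
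\end{proof}

Any prime can be brought into this situation. For schemes only the first move of the following proof is needed.

\begin{lem}\label{model}
Let $\fp$ be a prime of a consistent ring $A$. Call $(R,\fq,\widetilde M)$ a \emph{model} at $\fp$ if, for some $\gamma\in R\setminus\fq$:
\begin{itemize}
\item $A\to R$ is flat off $\gamma$;
\item $\fq$ is a prime above $\fp$, with $\fp R_\fq=\fq R_\fq$ and $R/\fq$ consistent;
\item $\widetilde M$ is the quotient of $M_R$ by a submodule killed by a power of $\gamma$.
\end{itemize}
Then there is a model in which $\widetilde M$ is presented and $P\subseteq\fq$.
\end{lem}

\begin{proof}
A model of a model is a model. We alternate two moves.

\emph{First move.} Let $\fs$ be a minimal prime over $I+\fp$. By generic freeness there is $h\notin\fs$ such that $(M/\fs M)_h$ is free over $(A/\fs)_h$ and $\fs A_h$ is the radical of $(I+\fp)A_h$. Let $R$ be the $\fs$-adic completion of $A_h$, so that $M_R$ is presented. The ring $R/\fp R$ is non-zero and smooth over $A/\fp$, hence reduced by Fact \ref{formal}(1). Any minimal prime $\fq$ over $\fp R$ therefore gives a model. If $P\subseteq\fq$ we stop.

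\emph{Second move.} Otherwise the blow up of $\Spec R/\fq$ in $P$ is surjective, so $D=(R/\fq)[P/\gamma]^\wedge$ is non-zero for some $\gamma\in P\setminus\fq$. The ring $D$ is reduced, and flat over the domain $(R/\fq)[P/\gamma]$. It is a quotient of $A_1=R[P/\gamma]^\wedge$, by an ideal which equals $\fq A_1$ off $\gamma=0$. Let $\fp_1\subset A_1$ correspond to a minimal prime of $D$, and let $M_1$ be $M_{A_1}$ modulo its $\gamma$-torsion. Then $(A_1,\fp_1,M_1)$ is a model. Since $P^\flat=P$, Lemma \ref{coeff}(3) and Triviality \ref{drop} show that the fibre of $M_1$ at every point of the trace is a proper quotient of that of $M$. Now start again from $(A_1,\fp_1,M_1)$.

Suppose this never stops. The rings of the reduced traces of the $A_n$ are non-zero, so their direct limit maps to a field $k$. We get an infinite chain of proper quotients of $M\otimes_Ak$. This is absurd, since it is a finite module over the finitely generated $k$-algebra $B\otimes_Ak$.
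\end{proof}

Off $\gamma=0$, the modules $M_R$ and $\widetilde M$ agree, and continue to do so after any base change. We interchange them freely there.

\begin{cor}\label{generic}
Let $A$ be consistent and $M$ proper.
\begin{enumerate}
\item If $A_\fp$ is a field, then $\fp\notin\fZ(M)$.
\item Let $u:M_1\to M$ come from a map of coherent sheaves on $\cX$, and let $E(u)$ be the set of primes $\fp$ of $A$ with $u\otimes k(\fp)=0$. Then $E(u)$ is constructible. If $A\to A'$ is flat off $\gamma$ then, off $\gamma=0$, $E(u_{A'})$ is the pre-image of $E(u)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) In Lemma \ref{model}, $R_\fq$ is a field, so $P_\fq=0$. Apply Lemma \ref{coeff}(2) and Corollary \ref{Z}.

(2) Given $\fp$, we find $a\notin\fp$ with the following property: for every $A'$ as in the statement, and every prime $\fp'\supseteq\fp A'$ not containing $a\gamma$, we have $\fp'\in E(u_{A'})$ iff $\fp\in E(u)$. This gives both assertions, the first on taking $A'=A$.

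Reducing modulo $\fp$, we may suppose $\fp=0$. If $0\in E(u)$, take $a\ne0$ with $au=0$. Otherwise use (1) to choose $a\ne0$ vanishing on $\fZ(\operatorname{coker}u)$. The sequence
\[
0\to(\operatorname{im}u)_{A'}\to M_{A'}\to(\operatorname{coker}u)_{A'}\to0
\]
is exact off $\gamma=0$, and by flatness it stays exact on the fibre at $\fp'$. Its first term is non-zero on that fibre, by Fact \ref{formal}(3) for the support of $\operatorname{im}u$.
\end{proof}

\section{The centre}\label{S:centre}

For an ideal $J$ let $G=\bigoplus_nJ^nt^n$, and let $Y_J=\operatorname{Proj}G$ be the blow up of the \emph{scheme} $\Spec A$. A point $y\in Y_J$ gives a non-zero linear form
\[
\lambda_y:J\to J\sO_y\otimes k(y)\cong k(y),\qquad \ker\lambda_y=\{a\mid at\in y\}.
\]
To apply the previous sections we use the $I$-adic completion $\widehat G$, which is of finite type over $A$. A graded ring or module with complete pieces has its completion inside the product of those pieces. Hence $\hat y=y\widehat G$ is prime, and consists of the elements all of whose homogeneous components lie in $y$. In particular $y\mapsto\hat y$ is continuous.

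\begin{defn}
A point $y\in Y_J$ is \emph{stuck} if $\hat y\in\fZ(M_{\widehat G})$ and $\lambda_y$ is blind. The set of stuck points is denoted $\Sigma(J)$.
\end{defn}

The map $\sO_y\to\widehat G_{\hat y}$ is faithfully flat. So if $M$ is presented and $y$ lies over $V(P)$, Lemma \ref{coeff} gives
\begin{equation}\label{eq:stuck}
y\in\Sigma(J)\iff P\sO_y\neq0\ \text{ and }\ \lambda_y(J^\flat)=0 .
\end{equation}
Note that $\lambda_y(J^\flat)=0$ already forces $y$ to lie over $V(P)$, since $PJ\subseteq J^\flat$.

For the rest of this section, $A$ is consistent and $M$ is proper.

\begin{lem}\label{Sigma}
$\Sigma(J)$ is constructible. Let $A\to A'$ be flat off $\gamma$, and let $J'\supseteq JA'$ be an ideal equal to $JA'$ off $\gamma=0$. Then, off $\gamma=0$, $Y_{J'}$ is the base change of $Y_J$, and $\Sigma(J')$ is the pre-image of $\Sigma(J)$.
\end{lem}

\begin{proof}
Let $u:(T_J)_{\widehat G}\to M_{\widehat G}$ send $\sum m_j\otimes a_j$ to $\sum m_j\otimes a_jt$. The form $\lambda_y$ is blind iff the image of $T_J$ in $M\otimes_AG/y$ is killed by a non-zero element of $G/y$. That image is homogeneous, so by taking components we see that this holds iff $\hat y\in E(u)$. Thus $\Sigma(J)$ is the pre-image of $\fZ(M_{\widehat G})\cap E(u)$, which is constructible.

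If $G'$ is the Rees algebra of $J'$, then $G\otimes_AA'\to G'$ is an isomorphism off $\gamma=0$. So $\widehat G\to\widehat G'$ is flat off $\gamma$, by the remarks after Definition \ref{off}. If $y'$ lies over $y$, then $\hat y'$ lies over $\hat y$. Conclude by \eqref{eq:T} and Corollaries \ref{Z} and \ref{generic}(2).
\end{proof}

\begin{factdef}\label{minus}
Put
\[
J^-=\bigcap_{y\in\Sigma(J)}\ker\lambda_y\ \subseteq J .
\]
The support of $J/J^-$ is the closure of the image of $\Sigma(J)$ in $\Spec A$. For $A\to A'$ smooth, $(JA')^-=J^-A'$.
\end{factdef}

\begin{proof}
By constructibility, the finitely many generic points $y_i$ of the closure of $\Sigma(J)$ are stuck. So $J^-$ is the kernel of $J\to\prod_iG/y_i$, which gives the support.

By flatness, $J^-A'$ is the kernel of $JA'\to\prod_i(G/y_i)\otimes_AA'$. Each factor embeds in its completion, which is smooth over the domain $\widehat G/\hat y_i$, so each factor is reduced. Its minimal primes are homogeneous and lie over $y_i$, so they are stuck points of $JA'$. Hence $(JA')^-\subseteq J^-A'$. The reverse inclusion holds because every stuck point of $JA'$ lies over a stuck point of $J$.
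\end{proof}

We come to the heart of the matter.

\begin{prop}\label{stop}
The chain $J_0=A$, $J_{n+1}=J_n^-$ is eventually constant. Its limit $J_\infty$ has no stuck points, commutes with smooth base change, and satisfies $V(J_\infty)=\fZ(M)$.
\end{prop}

\begin{proof}
Let $Z_n$ be the support of $J_n/J_{n+1}$. Since $T_A=0$, Corollary \ref{Z} gives $Z_0=\fZ(M)$. Off $Z_n$ the ideals $J_n$ and $J_{n+1}$ agree, so $Z_{n+1}\subseteq Z_n$ by Lemma \ref{Sigma} with $A'=A$. Hence $Z_n$ is a fixed closed set $Z$ for $n\ge n_0$. Everything follows from Fact/Definition \ref{minus} once $Z$ is shown to be empty.

Suppose that $\fp$ is a generic point of $Z$. Take a model $(R,\fq,\widetilde M)$ as in Lemma \ref{model}, with $P\subseteq\fq$, and put $J=J_{n_0}R$. In what follows, ideals of $R$ and their blow ups are localised at $\fq$.

The only prime of $R_\fq$ above $Z$ is the maximal ideal $\fp R_\fq$, so $Y_J$ has no stuck points off the closed fibre. By \eqref{eq:stuck}, at each point $y$ off that fibre either $P\sO_y=0$ or $J^\flat\sO_y=J\sO_y$. Hence $\fp^NPJ\sO_{Y_J}\subseteq PJ^\flat\sO_{Y_J}$ for some $N$. In a sufficiently large degree $m$ of the Rees algebra, this reads
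\begin{equation}\label{eq:int}
\fp^NJ\cdot Q\subseteq J^\flat\cdot Q,\qquad Q:=PJ^m .
\end{equation}

\begin{claim}\label{bound}
$J^\flat+\fp^NJ\subseteq J_nR_\fq$ for all $n\geq n_0$.
\end{claim}

This is clear for $n_0$. Assume it for $n$, and put $H=J_nR$. The ideal $J_{n+1}R_\fq$ is the intersection of the kernels of
\[
\mu_y=\lambda_y\otimes1:HR_\fq\to k(y)\otimes_AR_\fq
\]
for finitely many $y\in\Sigma(J_n)$ above $\fp$. We show that each $\mu_y$ kills both summands.

By induction there is $h\in R\setminus\fq$ with $hJ^\flat\subseteq H$ in $R$. Then $h(K\cap JL)\subseteq K\cap HL$, so $J^\flat R_\fq\subseteq H^\flat R_\fq$. Now $\mu_y$ is blind by \eqref{eq:T}, and its target is killed by $\fq\supseteq P$. So by Lemma \ref{coeff}(3) it kills $H^\flat$, and hence $J^\flat$.

Next lift $y$ to a point $y'\in Y_H$ above $\fq$, which is stuck by Lemma \ref{Sigma}. Let $(\sO,\mathfrak m)$ be its local ring, and write $H\sO=\eta\sO$ with $\eta$ a non-zero divisor. By \eqref{eq:stuck},
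\[
J^\flat\sO\subseteq\eta\mathfrak m,\qquad Q\sO\supseteq\eta^mP\sO\ne0 .
\]
If $\mu_y$ did not kill $\fp^NJ$, then $\lambda_y$ would not kill $\fp^NJ_{n_0}A_\fp$, and so $\fp^NJ\sO=\eta\sO$. Then \eqref{eq:int} would give $Q\sO\subseteq\mathfrak mQ\sO$, contradicting Nakayama's lemma. This proves the claim.

By faithful flatness, every $J_nA_\fp$ with $n\ge n_0$ now lies between $\fp^NJ_{n_0}A_\fp$ and $J_{n_0}A_\fp$. The quotient of these two has finite length, so the chain is eventually constant at $\fp$. This contradicts $\fp\in Z$.
\end{proof}

Although we shall not need it, the limit has an intrinsic description.

\begin{bonus}
$J_\infty$ is the largest ideal without stuck points. Indeed, let $H\subseteq J$ and $y\in\Sigma(J)$. If $\lambda_y(H)\ne0$, then $y$ contracts to a point of $Y_H$, which is stuck straight from the definitions. So if $H$ has no stuck points, $H\subseteq J$ implies $H\subseteq J^-$.
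\end{bonus}

\section{Flattening}\label{S:flat}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ be the module of $\sF$ on a chart, $\mathfrak n$ the nil radical of $A$, and $\bar A=A/\mathfrak n$. Let $\bar J\subseteq\bar A$ be the ideal $J_\infty$ of $M/\mathfrak nM$. We define $\cI_S(\sF)$ to be its pre-image $J\subseteq A$.

Its zero set is $\fZ(M/\mathfrak nM)$, which contains no minimal prime by Corollary \ref{generic}(1). Reduction commutes with smooth base change by Fact \ref{formal}(1), so Proposition \ref{stop} gives \eqref{eq:bc}. The ideals therefore descend to champs. Blowing up and torsion commute with flat base change, so to see that \eqref{eq:seq} ends as asserted we may replace $\cS$ by a smooth affine cover $S=\Spf A$.

\begin{claim}\label{progress}
Let $y$ be a point of the trace of $S^\#$ at which $\cI_{S^\#}(\sF^\#)$ vanishes. Then the fibre of $\sF^\#$ at $y$ is a proper quotient of that of $\rho^*\sF$.
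\end{claim}

For $\gamma\in J$, the map $A[J/\gamma]^\wedge\to A':=\bar A[\bar J/\gamma]^\wedge$ is onto, with nilpotent kernel and reduced target. So $(S^\#)_\red$ is the blow up of $S_\red$ in $\bar J$, and $y$ is a point of $Y_{\bar J}$. Choose $\gamma$ with $y\in\Spf A'$, and let $G$ be the Rees algebra of $\bar J$.

Suppose $\hat y\notin\fZ(M_{\widehat G})$. The completion of $G[1/\gamma t]$ is smooth over both $\widehat G$ and $A'$, and $y$ generates a prime of it. So $y\notin\fZ(M_{A'})$ by Corollary \ref{Z}. By the same corollary, $\rho^*\sF$ is flat over $(S^\#)_\red$ on a neighbourhood of $y$. Its restriction to $(S^\#)_\red$ has no torsion there, so it coincides with the restriction of $\sF^\#$. Then $\cI_{S^\#}(\sF^\#)$ is the unit ideal near $y$, contrary to hypothesis.

As $y$ is not stuck, $\lambda_y$ is therefore not blind for $M/\mathfrak nM$. An element of $T_{\bar J}$ lifts to some $\sum m_j\otimes a_j\in M\otimes J$ with $\sum a_jm_j\in\mathfrak nM$. Subtracting an element of $M\otimes\mathfrak n$ gives a lift in $T_J$. The form $J\to\bar J\to k(y)$ is thus not blind for $M$, and Triviality \ref{drop} proves the claim.

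Now let $W_i$ be the closed subset of the trace of $S_i$ cut out by $\cI_{S_i}(\sF_i)$. Nothing changes off $W_i$, so $W_{i+1}$ maps to $W_i$. Suppose that no $W_i$ is empty. These spaces are compact Hausdorff in the constructible topology, so there is a compatible sequence of points $y_i\in W_i$. Let $k$ be the union of their residue fields. Claim \ref{progress} gives an infinite chain of proper quotients of the Noetherian $B\otimes_Ak$-module $M\otimes_Ak$, which is absurd.

So some $W_n$ is empty. The trace of an adic ring contains every maximal ideal, hence $\cI_{S_n}(\sF_n)$ is the unit ideal. That is, $\sF_n$ is flat over $(S_n)_\red$, and the sequence is constant from then on.

It remains to translate this into the last sentence of the theorem. Modulo each power of $I$, the flatifier is open in the Quot functor, which for a coherent sheaf on a proper champ is an algebraic space, \cite[Theorem 1.5]{Ol}. Flatness over $(S_n)_\red$ says that its map to $S_n$ becomes an isomorphism after base change along the nilpotent embedding $(S_n)_\red\to S_n$. This holds iff it is a closed embedding with the same reduction.
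\end{proof}

\appendix
\section{Appendix}

We prove the three parts of Fact \ref{formal} in turn. We twice use Nagata's criterion, \cite[Theorem 24.2]{Ma}: a subset of a Noetherian spectrum is open if it is stable under generisation and contains, along with any point $x$, a non-empty open subset of $\overline{\{x\}}$.

\subsection{Consistency}\label{A:con}

For a geometric point $x$ of the trace of a Noetherian formal scheme, let $\sO_x$ be the direct limit of the rings of its affine \'etale neighbourhoods. It is a local ring, flat over each of them, and Noetherian by \cite[$0_{\rm III}$, 10.3.1.3]{EGA}. Following \cite[\S A.5]{McQ}, $S$ is \emph{universally consistent in a Japanese way} if, on every formal scheme of finite type over $S$ and for every generisation $\eta$ of such a point $x$, the faithfully flat map
\begin{equation}\label{eq:con}
(\sO_x)_\eta\to\sO_\eta
\end{equation}
has geometrically reduced fibres.

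\begin{proof}[Proof of Fact \ref{formal}(1)]
For any consistent ring $D$, the set of $x$ with $\sO_x$ reduced is open. Indeed, it is stable under generisation by \eqref{eq:con}. Suppose it contains the open prime $\fp$, and choose $h\notin\fp$ with $\gr_\fp D_h$ free over $(D/\fp)_h$. For $x\in V(\fp)$ with $h(x)\neq0$, flatness shows that every associated prime $\eta$ of $\sO_x/\fp^n\sO_x$ lies over $\fp$. A nilpotent of $\sO_x$ dies in each such $(\sO_x)_\eta\subseteq\sO_\eta$, so it lies in $\bigcap_n\fp^n\sO_x=0$. Nagata's criterion applies.

Any point $x$ of $\Spf A$ has an \'etale neighbourhood $\Spf D$ whose nil radical generates that of $\sO_x$. By the above, applied to $D_\red$, it does so at all nearby points too. The \'etale sheaf of nilpotents is therefore coherent, so by descent it comes from a nilpotent ideal of $A$. Thus if $A$ is reduced, so is every \'etale $A$-algebra.

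A smooth $A$-algebra is locally \'etale over some $A\{X\}\subseteq A[[X]]$, which is consistent and reduced. So it too is reduced. Finally the completed Rees algebra $\widehat G\subseteq A[[t]]$ is reduced, and $A[J/\gamma]^\wedge$ is a subring of the smooth $\widehat G$-algebra $G[1/\gamma t]^\wedge$.
\end{proof}

\subsection{Openness of flatness}

\begin{lem}\label{finite}
Let $\Delta\subseteq B$ be an ideal with $B/\Delta$ finite over $A$. Then the points of $V(\Delta)$ at which $M$ is $A$-flat form an open subset of $V(\Delta)$, and $M$ is stably flat at each of them.
\end{lem}

\begin{proof}
Let $x\in V(\Delta)$ lie over $\fp$. We first show that $M$ is flat at $x$ iff the inverse system
\[
t_m=\Tor_1^A(M/\Delta^mM,k(\fp))_x
\]
is essentially zero. If $M_x$ is flat, then $t_m=(\fp M\cap\Delta^mM)_x/\fp\Delta^mM_x$, and Artin--Rees applies. Conversely, if the system is essentially zero, then $\Tor_1^A(M,k(\fp))_x$ lies in $\bigcap_m\Delta^m(\fp\otimes_AM)_x=0$, and the local criterion applies.

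Since $M/\Delta^mM$ is finite over $A$, its base change to $A'$ needs no completion. So for $\fp'$ above $\fp$ there is a natural surjection
\[
\Tor_1^A(M/\Delta^mM,k(\fp))\otimes_{k(\fp)}k(\fp')\twoheadrightarrow\Tor_1^{A'}(M_{A'}/\Delta^mM_{A'},k(\fp')),
\]
which gives stability.

For openness, let $M$ be flat at $x$. Then $\Tor_1^A(M,A/\fp)$ vanishes near $x$. Moreover $\gr_\Delta(M/\fp M)$ is free over $A/\fp$ after inverting some $a\notin\fp$. By the criterion just proved, $M/\fp M$ is flat over $A/\fp$ at the points of $\overline{\{x\}}$ where $a\ne0$. Conclude by the local criterion and Nagata's criterion.
\end{proof}

\begin{proof}[Proof of Fact \ref{formal}(2)]
Choose a surjection $C=A\{X\}\to B$. It defines a retraction $\delta:B_C=B\{X\}\to B$, whose target is finite over $C$. We write $\delta$ also for its base changes. We assert that
\begin{equation}\label{eq:kiehl}
M\text{ is stably flat at }x\iff M_C\text{ is $C$-flat at }\delta^{-1}(x).
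\end{equation}
From left to right this is the definition. Conversely, let $x'$ be a prime of $B_{A'}$ above $x$, and put $C'=A'\{X\}$. By Lemma \ref{finite} with $\Delta=\ker\delta$, the module $M_{C'}$ is flat at $\delta^{-1}(x')$ over $C'$, hence over $A'$. This descends along the flat map $B_{A'}\to B_{A'}\{X\}$, proving \eqref{eq:kiehl}. Openness now follows from Lemma \ref{finite}.

In the second assertion, stable flatness at $x$ plainly implies it at $x'$. Suppose it holds at $x'$. Then $(M\otimes_BB_1)_{C'}$ is $C'$-flat at $\delta^{-1}(x')$. Both $C\to C'$ and $B_C\to(B_1)_{C'}$ become flat on inverting $\gamma$. So $M_C$ is $C$-flat at $\delta^{-1}(x)$, and \eqref{eq:kiehl} applies.
\end{proof}

\subsection{Images of proper maps}

\begin{proof}[Proof of Fact \ref{formal}(3)]
Let $\cX$ be the champ and $\Gamma=\Gamma(\cX,\sO)$. Thus $\Gamma$ is the equaliser of two ring maps $B\rightrightarrows B_1$, where $\Spf B_1$ is a chart of $\Spf B\times_\cX\Spf B$. Filter $\Gamma$ by the $\Gamma\cap I^nB$. The graded module embeds in the global sections of $\gr_I\sO_\cX$, which are finite over $\gr_IA$ by Revision \ref{rev}. As $A$ is complete and the filtration is separated, $\Gamma$ is finite over $A$.

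We show that the image is $V(\mathfrak a)$, where $\mathfrak a=\ker(A\to B)$. If $\fp\supseteq\mathfrak a$, then $B_\fp\ne0$. Take an ideal $\mathfrak b\subseteq\fp$ maximal subject to $(B/\mathfrak bB)_\fp\neq0$. An element of $\fp\setminus\mathfrak b$ would be a unit in this ring, hence in the equaliser $\Gamma(\cX,\sO/\mathfrak b\sO)_\fp$. The latter is finite and non-zero over $A_\fp$, so this contradicts Nakayama's lemma. Thus $\mathfrak b=\fp$, and the fibre over $\fp$ is not empty.

For base change we may suppose that $\mathfrak a=0$ and that $A'$ is a domain, and we must show that $A'\to B_{A'}$ is injective. Embed $A'$ continuously in a complete discrete valuation ring $V$ with parameter $\pi$, by dominating its localisation at a maximal ideal, \cite[II, 7.1.7]{EGA}. If injectivity fails, then $\pi^n=0$ in $B_V$ for some $n$, so
\[
\pi^n\in\pi^{n+1}(B\otimes_AV).
\]
This relation already holds with $V$ replaced by a subalgebra $A[v_1,\dots,v_r,\pi]$. Let $\Lambda=A\{X_1,\dots,X_r\}[[U]]$, with the $(I,U)$-adic topology, and let $\mathfrak P$ be the kernel of $\Lambda\to V:X_i\mapsto v_i,\ U\mapsto\pi$. Then $U^n(1-Ub)\in\mathfrak PB_\Lambda$ for some $b\in B_\Lambda$, and $1-Ub$ is a unit. Since $U\notin\mathfrak P$, the fibre over $\mathfrak P$ is empty. But $\Lambda\to B_\Lambda=B\{X\}[[U]]$ is injective, so this contradicts the previous paragraph applied over $\Lambda$.
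\end{proof}

\end{document}
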